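# Smoothing primitive multiple curves: the sharp numerical range, multiple fibres, and reducible deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drézet proved that a primitive multiple curve is an infinitesimal neighbourhood of a fibre in a family of smooth curves if and only if the ideal sheaf of its reduction is trivial. Such a curve is a limit of smooth curves. We treat arbitrary ideal sheaves. We prove that all primitive multiple curves of multiplicity $n$, with support of genus $g$ and normal bundle of degree $d$, are smoothable if and only if $(n+2)d>2g-2$. We extend Drézet's theorem to multiple fibres and determine all smoothable primitive multiple curves with $d\le 0$. We also prove that all curves with given $(g,d,n)$ deform to nodal curves with $n$ smooth components if and only if $d\ge g$.

## 1. Introduction

We work over $\mathbb C$. A *locally planar curve* is a projective scheme locally isomorphic to an effective Cartier divisor on a smooth surface. A *primitive multiple curve* is a non-reduced locally planar curve $Y$ whose reduction $C$ is smooth and connected [BF].

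Let $\mathcal I$ be the ideal of $C$ in $Y$, and let $C_r\subset Y$ be defined by $\mathcal I^r$. The *multiplicity* of $Y$ is the least $n\ge2$ with $C_n=Y$. The sheaf $\mathcal I$ is a line bundle on $C_{n-1}$. Put
$$M=\mathcal I^{\vee}\in\operatorname{Pic}(C_{n-1}),\qquad N=M|_C,\qquad d=\deg N,\qquad g=g(C).$$
We call $(g,d,n)$ the *type* of $Y$. Drézet's associated line bundle is $L=N^{-1}$. Every triple $(C,N,n)$ occurs: take $n$ times the zero section in the total space of $N$.

A curve is a *limit* of curves with a given property if it is the special fibre of a flat projective family over a smooth pointed curve whose other fibres have that property. It is *smoothable* if it is a limit of smooth curves, possibly disconnected. If $d>0$, then $h^0(\mathcal O_Y)=1$, so smoothings of $Y$ are connected. Following [D2], we say that $Y$ has a *maximal reducible deformation* if it is a limit of nodal curves with exactly $n$ irreducible components, all smooth.

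### Previous results

* Drézet [D1, Théorème 1.2.1] proved that $M$ is trivial if and only if $Y$ is the divisor $nC$ in the total space of a family of smooth curves with fibre $C$. In [D2] he showed that this is also equivalent to $Y$ being a limit of disjoint unions of $n$ smooth curves.
* For $n=2$, González [G], extending Fong's work on rational ribbons [F], proved that $Y$ is smoothable if $p_a(Y)\ge3$ and $C$ has a smooth connected double cover with trace-zero module $N^{-1}$. See [DM, §6] for more recent deformation results on ribbons. The smoothing theorems of [GGP] concern ropes ($\mathcal I^2=0$), which are not primitive in multiplicity at least $3$.
* The classification of curves with a maximal reducible deformation is posed as a problem in [D1, §1.3] and [D3]. Drézet [D3] showed that $h^0(N)\neq0$ is necessary, and that for $n=2$ it is sufficient that $|N|$ contain a reduced divisor.

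For $n\ge3$ and $M$ nontrivial, I know of no earlier smoothing criterion beyond the standard ones, which require $Y$ to move in a surface or an obstruction space to vanish.

### New results

**Theorem A.** *Let $Y$ be a primitive multiple curve of type $(g,d,n)$.*

1. *If $(n+2)d>2g-2$, then $Y$ is smoothable. More precisely, take any projective embedding with $H^1(\mathcal O_Y(1))=0$. Every component of the Hilbert scheme through $[Y]$ has a smooth curve as general member. At $[Y]$ the Hilbert scheme is a reduced local complete intersection, and it is normal there if $n\ge4$.*
2. *If $(n+2)d\le 2g-2$, then $Y$ is a limit of non-smoothable primitive multiple curves of type $(g,d,n)$.*

*In particular, all primitive multiple curves of type $(g,d,n)$ are smoothable if and only if $(n+2)d>2g-2$.*

For example, every primitive multiple curve with $d>0$ and $n\ge 2g-3$ is smoothable. Part (1) includes curves whose deformations are obstructed (Example 3.2).

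**Theorem B.** *Let $Y$ be a primitive multiple curve of type $(g,d,n)$.*

1. *The line bundle $M$ has finite order $m$ if and only if there are a smooth projective surface $S\supset C$ and a morphism with connected fibres from $S$ onto a smooth curve, such that $mC$ is a fibre and $Y\cong nC\subset S$.*
2. *Suppose $d\le0$. Then $Y$ is smoothable if and only if $M^{n}$ or $M^{n-1}$ is trivial. If so, and if $m$ is the order of $M$, the general fibre of every smoothing has exactly $\lceil n/m\rceil$ connected components.*
3. *For any $d$, if $M^n$ or $M^{n-1}$ has a section with nonzero restriction to $C$, then $Y$ is smoothable.*

The main theorem of [D1] is the case $m=1$ of (1). By (2), a curve with $d\le0$ is a limit of smooth *connected* curves if and only if $M$ has order exactly $n$. For $n=2$, part (3) is essentially González's theorem.

The point $[C]$ is isolated in $\operatorname{Hilb}(Y)$, because every one-dimensional closed subscheme of $Y$ contains $C$. Let $\ell(Y)$ be the length of the local ring of $\operatorname{Hilb}(Y)$ at this point.

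**Theorem C.**

1. *All primitive multiple curves of type $(g,d,n)$ have a maximal reducible deformation if and only if $d\ge g$.*
2. *If $Y$ has a maximal reducible deformation, then $\ell(Y)\ge n$. The converse holds if $h^0(N)\le1$ or $n\le3$.*

For $n=2$ the condition $\ell(Y)\ge 2$ means $h^0(N)\ne0$, so this removes the reducedness hypothesis of [D3].

Two questions remain open here. Theorem C does not decide every individual curve with $n\ge4$, $d<g$ and $h^0(N)\ge2$. We also do not determine all the special smoothable curves in the range $0<(n+2)d\le 2g-2$.

## 2. Preliminaries

Throughout, $R=\mathbb C[[t]]$. A coherent sheaf on a curve is *pure* if it has no nonzero subsheaf of finite length.

### The Hilbert scheme

Let $X$ be a locally planar curve in a projective space $\mathbb P$, with $H^1(\mathcal O_X(1))=0$. Let $\mathcal N_X$ be its normal bundle, and let
$$T^1_X=\operatorname{coker}(T_{\mathbb P}|_X\to\mathcal N_X)$$
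be the sheaf of local first-order deformations. If $X$ is locally $\{f=0\}$ in a smooth surface with coordinates $x,y$, then $T^1_X\cong\mathcal O/(f,f_x,f_y)$, and the deformation $f+\epsilon h=0$ has class $h$.

A flat family of locally planar curves is locally a relative Cartier divisor in a smooth family of surfaces. The same formulas define a relative sheaf $T^1$, which is locally cyclic and commutes with base change.

Let $B$ be a connected open neighbourhood of $[X]$ in $\operatorname{Hilb}(\mathbb P)$ parametrizing only locally planar curves with $H^1(\mathcal O(1))=0$. Let $B^{\rm sm}$ be the open locus of smooth curves. The number
$$e=\chi(\mathcal N_X)$$
is constant on $B$. The following standard facts hold at every point of $B$; see [H, §§9, 11, 29] and [K, I.2].

* **(H1)** The ring $\widehat{\mathcal O}_{B,[X]}$ is defined by at most $h^1(\mathcal N_X)$ equations in $h^0(\mathcal N_X)$ variables. Hence every component of $B$ has dimension at least $e$.
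* **(H2)** The Euler sequence gives $H^1(T_{\mathbb P}|_X)=0$. Hence the forgetful map from embedded to abstract deformations is smooth. In particular, every formal deformation of $X$ over $R$ comes from a morphism $\operatorname{Spec}R\to B$.
* **(H3)** If $X$ is reduced, then $B$ is smooth of dimension $e$ at $[X]$. Moreover, arbitrary formal deformations of the singularities of $X$ are induced by a deformation of $X$, and $[X]\in\overline{B^{\rm sm}}$.

Consider a constructible geometric property $\mathcal P$ of curves, such as being smooth, reduced, or nodal with $n$ smooth components. By (H2) and Grothendieck's existence theorem, the following are equivalent:

* $X$ is a limit of curves with $\mathcal P$;
* $X$ has a flat projective deformation over $R$ whose geometric generic fibre has $\mathcal P$;
* $[X]$ lies in the closure of the locus of $\mathcal P$ in $B$.

In particular, taking limits is transitive.

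**Lemma 2.1.** *Let $\mathcal X\to T$ be a flat family of locally planar curves over a smooth curve. Let $\mathcal F$ be a locally cyclic coherent sheaf whose associated points are generic points of $\mathcal X$. Then $\mathcal F$ is flat over $T$, and each $\mathcal F_t$ is pure.*

*Proof.* The associated points dominate $T$, which gives flatness. Locally embed $\mathcal X$ in a smooth family of surfaces $\mathcal S\to T$, and write $\mathcal F\cong\mathcal O_{\mathcal S}/J$. The ideal $J$ is unmixed of height one in a regular ring, so it is locally principal. Thus $\mathcal F_t$ is locally the structure sheaf of a Cartier divisor on $\mathcal S_t$. ∎

### Two charts

We use Drézet's description of primitive multiple curves by gluing [D0]. Choose an affine cover $C=U\cup V$ with $N$ trivial on $U$ and on $V$, and put $W=U\cap V$. We can make $W$ avoid any given finite set, by choosing $U$ to contain that set and $V$ to avoid it. Since $U$ and $V$ are smooth and affine,
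$$Y|_U\cong\operatorname{Spec}\mathcal O(U)[z]/(z^n),\qquad Y|_V\cong\operatorname{Spec}\mathcal O(V)[w]/(w^n).$$
By formal smoothness of $W$, the gluing isomorphism lifts to an isomorphism
$$\theta:\mathcal O(W)[[w]]\longrightarrow\mathcal O(W)[[z]],\qquad \theta(w)=uz,$$
where $u$ is a unit and $\theta(f)\equiv f \pmod z$ for $f\in\mathcal O(W)$. Each such lift defines a smooth formal surface $\mathfrak S$ in which $Y=nC$.

Suppose that $F_U\in\mathcal O(U)[[z,t]]$ and $F_V\in\mathcal O(V)[[w,t]]$ reduce modulo $t$ to $z^n$ and $w^n$. Suppose also that a continuous $R$-algebra isomorphism lifting $\theta$ identifies the ideals they generate over $W$. Then $F_U$ and $F_V$ define a flat formal deformation of $Y$ over $R$.

The sheaf $T^1_Y$ is a line bundle on $C_{n-1}$, generated on the two charts by the deformations $z^n=\epsilon$ and $w^n=\epsilon$. The map $\theta$ carries the second to $z^n=\epsilon u^{-n}$. Therefore
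$$T^1_Y\cong M^n. \tag{1}$$
The graded pieces of $\mathcal O_Y$ are $N^{-j}$ for $0\le j<n$, so
$$\chi(\mathcal O_Y)=n(1-g)-\tbinom n2 d. \tag{2}$$

## 3. Proof of Theorem A

We first prove a smoothing criterion for arbitrary locally planar curves. It uses only Euler characteristics, with no vanishing assumption on $H^1(T^1_X)$.

For a non-reduced locally planar curve $X$, put
$$\delta(X)=\min\{\chi(Q): Q\text{ is a nonzero pure quotient of }T^1_X\}.$$
There are finitely many such quotients, since each is determined by its lengths at the generic points of $X$.

**Theorem 3.1.** *The locus of non-reduced curves in $B$ has dimension at most $e-\delta(X)$ at $[X]$.*

*If $\delta(X)\ge1$, then $B^{\rm sm}$ is dense in a neighbourhood of $[X]$, and $B$ is a reduced local complete intersection of dimension $e$ there. If $\delta(X)\ge2$, then $B$ is normal at $[X]$.*

*Proof.* Let $Z$ be an irreducible component through $[X]$ of the closed locus of non-reduced curves, with its reduced structure. For $x\in Z$, let $X_x$ be the corresponding curve. Let $Q_x\neq0$ be the quotient of $T^1_{X_x}$ by its largest subsheaf of finite length.

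*Step 1: for general $x\in Z$ we have $\dim Z\le e-\chi(Q_x)$.*

Let $\mathcal X$ be the universal curve over the smooth locus of $Z$. By generic smoothness, there is a dense open subset $\mathcal X^\circ\subset\mathcal X$ whose reduction is smooth over $Z$. Its complement has dimension at most $\dim Z$, so it meets a general fibre $X_x$ in a finite set.

Near a point of $\mathcal X^\circ$, embed $\mathcal X$ in a smooth family of surfaces over $Z$. It then has an equation $h^\mu=0$, where $\{h=0\}$ is smooth over $Z$. Thus $T^1_{X_x}\cong\mathcal O/(h_x^{\mu-1})$ there. A tangent vector $v\in T_xZ$ induces a deformation with local equation
$$(h_x+\epsilon h')^\mu=h_x^\mu+\epsilon\,\mu h_x^{\mu-1}h',$$
whose class in $T^1_{X_x}$ is zero. So the image of $v$ in $H^0(T^1_{X_x})$ has finite support, and its image in $H^0(Q_x)$ vanishes. Hence
$$T_xZ\subset H^0(K),\qquad\text{where } K=\ker(\mathcal N_{X_x}\to Q_x).$$

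The map $T_{\mathbb P}|_{X_x}\to K$ has cokernel of finite length. Since $H^1$ is right exact on a curve, (H2) gives $H^1(K)=0$. Therefore $\dim Z\le\chi(K)=e-\chi(Q_x)$.

*Step 2: specialization.*

Choose a smooth connected pointed curve $(T,0)$ and a morphism $T\to Z$ that sends $0$ to $[X]$ and meets the open set where Step 1 applies. Let $\mathcal Q$ be the quotient of the relative sheaf $T^1$ on $\mathcal X_T$ by its largest subsheaf with support of dimension at most one.

By Lemma 2.1, $\mathcal Q$ is flat over $T$ with pure fibres. For general $t$, the surjection $T^1_{X_t}\to\mathcal Q_t$ has kernel of finite length, so $\mathcal Q_t=Q_t$. Hence $\mathcal Q_0$ is a nonzero pure quotient of $T^1_X$, and
$$\chi(Q_t)=\chi(\mathcal Q_0)\ge\delta(X).$$
With Step 1, this gives $\dim Z\le e-\delta(X)$.

*Step 3: consequences.*

Suppose $\delta(X)\ge1$. By (H1), every component of $B$ through $[X]$ has a reduced curve as general member. By (H3), each such component is generically smooth of dimension $e$, and its general member is a smooth curve. Since $e=h^0(\mathcal N_X)-h^1(\mathcal N_X)$, (H1) shows that $B$ is a local complete intersection at $[X]$. It is therefore Cohen–Macaulay and generically reduced, hence reduced.

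If $\delta(X)\ge2$, then by (H3) the singular locus of $B$ has codimension at least two near $[X]$. Serre's criterion gives normality. ∎

### Proof of A(1)

Put $\kappa=(n+2)d-2g+2$. By (1), the nonzero pure quotients of $T^1_Y$ are the sheaves $M^n|_{C_r}$ with $1\le r\le n-1$. Their Euler characteristics are
$$\chi(M^n|_{C_r})=\sum_{j=0}^{r-1}\chi(N^{n-j})=\frac r2\bigl(\kappa+(n-1-r)d\bigr). \tag{3}$$
If $\kappa>0$, then $d\ge0$, so all these integers are positive. Thus $\delta(Y)\ge1$, and Theorem 3.1 applies.

For normality, let $n\ge4$. If $d\ge1$, then (3) is at least $r(n-r)/2\ge3/2$, so $\delta(Y)\ge2$. If $d=0$, then $g=0$, so $H^1(\mathcal N_Y)=H^1(T^1_Y)=0$ and $B$ is smooth at $[Y]$. ∎

**Example 3.2.** Let $g\ge4$ and $n\ge2g-3$, and let $N$ be a line bundle of degree $1$ without sections. Let $Y$ be $n$ times the zero section of $N$. Then
$$H^1(\mathcal N_Y)=H^1(T^1_Y)=\bigoplus_{j=2}^nH^1(N^j)\neq0.$$
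By Theorem 3.1, $B$ has dimension $e<h^0(\mathcal N_Y)$ at $[Y]$. So $Y$ is smoothable although its deformations are obstructed. It has no maximal reducible deformation, since $h^0(N)=0$.

### Proof of A(2)

Suppose $\kappa\le0$. We show that the curves of type $(g,d,n)$ form a family too large to lie in the boundary of $B^{\rm sm}$. Dimension comparisons of this kind go back to Iarrobino and Mumford.

Let $\mathcal N'\subset\mathcal N_Y$ be the image of $T_{\mathbb P}|_Y$. Then $H^1(\mathcal N')=0$. Formula (3) with $r=n-1$ gives
$$p:=h^0(\mathcal N')=e-\chi(T^1_Y)=e-\tfrac12(n-1)\kappa\ge e.$$

Let $\Lambda=\mathbb C[[t_1,\dots,t_p]]$, with maximal ideal $\mathfrak m$. The subspace $H^0(\mathcal N')\subset T_{[Y]}B$ gives an embedded deformation over $\Lambda/\mathfrak m^2$ that is abstractly trivial over $U$ and over $V$. It is therefore glued by an automorphism $1+\sum t_iD_i$, where the $D_i$ are derivations of $\mathcal O_Y(W)$. Gluing by $\exp(\sum t_iD_i)$ extends it to a formal deformation over $\Lambda$ that is still trivial over $U$ and $V$. By (H2) the embedding extends as well. We obtain a homomorphism $\widehat{\mathcal O}_{B,[Y]}\to\Lambda$, which is surjective because it is surjective on cotangent spaces.

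Take the flattening stratification of $B$ for the relative sheaf $T^1$ [M, Lecture 8], and let $P$ be the stratum containing $[Y]$. By local triviality, each $\operatorname{Spec}\Lambda/\mathfrak m^j\to B$ factors through $P$. So $P$ has an irreducible component $Z$ through $[Y]$ of dimension at least $p\ge e$.

Now $Z\cap B^{\rm sm}=\emptyset$, while $\overline{B^{\rm sm}}\setminus B^{\rm sm}$ is empty or has dimension less than $e$. Hence there are a smooth connected pointed curve $(T,0)$ and a morphism $T\to Z$ sending $0$ to $[Y]$ and all other points outside $\overline{B^{\rm sm}}$. The fibres $X_t$ with $t\ne0$ are not smoothable.

It remains to identify these fibres. Let $\mathcal C=(\mathcal X_T)_{\rm red}$. By Lemma 2.1, it is flat over $T$, and $\mathcal C_0=C_k$ for some $k$. For general $t$ we have $\mathcal C_t=(X_t)_{\rm red}$, so the Hilbert polynomial of $T^1_{X_t}$ has leading coefficient
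$$\deg X_t-\deg (X_t)_{\rm red}=(n-k)\deg C.$$
For $t=0$ the leading coefficient is $(n-1)\deg C$. Since $T^1$ is flat over $T$, we get $k=1$.

After shrinking $T$, the fibres of $\mathcal C$ are therefore smooth connected curves of genus $g$ and degree $\deg C$. So each $X_t$ is primitive of multiplicity $n$. By (2), its normal bundle has degree $d$. ∎

## 4. Proof of Theorem B

### Proof of B(3)

Let $k\in\{n-1,n\}$, and let $\sigma\in H^0(M^k)$ have nonzero restriction to $C$. Choose the charts so that $\sigma|_C$ has no zero on $W$. Write $\sigma=az^{-k}$ on $U$ and $\sigma=bw^{-k}$ on $V$, and lift $a,b$ to elements of $\mathcal O(U)[[z]]$ and $\mathcal O(V)[[w]]$. Then
$$\theta(b)\equiv u^ka\pmod{z^{n-1}}.$$

We modify the lift $\theta$ to make this an equality. Suppose the congruence holds modulo $z^j$, with $j\ge n-1$. Keep $\theta|_{\mathcal O(W)}$ fixed and replace $u$ by $u+cz^j$, with $c\in\mathcal O(W)$. This does not change $\theta$ modulo $z^{j+1}$, so it does not change $Y$. Modulo $z^{j+1}$, it changes $u^ka$ by
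$$k\,c\,u_0^{k-1}a_0\,z^j,$$
where $u_0,a_0$ are the constant terms. These are units on $W$, so a suitable $c$ makes the congruence hold modulo $z^{j+1}$. In the limit, $\theta(b)=u^ka$.

Now put
$$F_U=z^{n-k}(z^k-ta),\qquad F_V=w^{n-k}(w^k-tb).$$
We have $\theta(F_V)=u^nF_U$. These equations therefore define a formal deformation of $Y$, which algebraizes to $\mathcal Y\to\operatorname{Spec}R$ by (H2).

At a closed point of $W$ the function $a$ is a unit, so the completed local ring $\mathbb C[[x,z,t]]/(F_U)$ is reduced. Every irreducible component of $\mathcal Y$ contains $C$, by properness and flatness. Hence $\mathcal Y$ is generically reduced. Its generic fibre is Cohen–Macaulay, hence reduced, and geometrically reduced since the characteristic is zero. Thus $Y$ is a limit of reduced locally planar curves, and it is smoothable by (H3). ∎

### Proof of B(2)

Sufficiency follows from B(3). Conversely, suppose $d\le0$, and let $\mathcal Y\to\operatorname{Spec}R$ be a flat projective deformation of $Y$ with smooth generic fibre.

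*Step 1: an étale cover of $C$.* By Abhyankar's lemma, after replacing $t$ by a root of $t$, the normalization $\widetilde{\mathcal Y}$ has generically reduced special fibre $D$. Normal surfaces are Cohen–Macaulay, so $D$ is reduced. The map $D\to Y$ therefore factors through a finite flat, generically étale morphism $\pi:D\to C$.

The families $\widetilde{\mathcal Y}$ and $\mathcal Y$ have the same generic fibre. Comparing Hilbert polynomials gives $\deg\pi=n$ and $\chi(\mathcal O_D)=\chi(\mathcal O_Y)$. By (2),
$$\deg\pi_*\mathcal O_D=-\tbinom n2d.$$
The discriminant of $\pi$ is a nonzero section of $(\det\pi_*\mathcal O_D)^{-2}$, a line bundle of degree $n(n-1)d$. Hence $d=0$ and $\pi$ is étale.

*Step 2: functions on a Galois cover.* Choose a connected Galois étale cover $C'\to C$, with group $G$, such that $D\times_CC'$ is a disjoint union of $n$ copies of $C'$. Since $\mathcal Y$ is proper over the complete local ring $R$, this cover extends to an étale $G$-cover $\mathcal Y'\to\mathcal Y$. Use primes for objects attached to its special fibre $Y'$.

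The special fibre of the proper flat $R$-scheme $\widetilde{\mathcal Y}\times_{\mathcal Y}\mathcal Y'$ has $n$ connected components, and this decomposition lifts over $R$. So the generic fibre of $\mathcal Y'$ has at least $n$ connected components. Hence
$$A=H^0(\mathcal Y',\mathcal O_{\mathcal Y'})$$
is a free $R$-module of rank at least $n$.

On the other hand, $A/tA$ injects into $H^0(\mathcal O_{Y'})$, and
$$h^0(\mathcal O_{Y'})\le\sum_{j=0}^{n-1}h^0(N'^{-j})\le n,$$
because $\deg N'=0$. So equality holds throughout. In particular $A/tA=H^0(\mathcal O_{Y'})$, the bundle $N'$ is trivial, and $H^0(\mathcal I')\to H^0(N'^{-1})\cong\mathbb C$ is surjective.

*Step 3: the equation of the cover.* Let $\rho$ be the character by which $G$ acts on $H^0(N'^{-1})$, and let $m$ be its order. By averaging, we find a $\rho$-eigenvector $y_0\in H^0(\mathcal I')$ that generates $\mathcal I'$, and a $\rho$-eigenvector $y\in A$ lifting it.

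The invariant generator $y_0^{\otimes m}$ of $M'^{-m}$ descends, so $M^m$ is trivial. If $M^j$ is trivial, then $G$ acts trivially on $H^0(N'^{-j})$, so $m\mid j$. Thus $M$ has order $m$.

By Nakayama's lemma, $1,y,\dots,y^{n-1}$ is an $R$-basis of $A$. So $A=R[y]/(q)$ for a unique monic polynomial $q$ of degree $n$. Uniqueness and the $G$-action imply that $q$ contains only monomials $y^j$ with $j\equiv n\pmod m$. The ring $A$ is reduced because $\mathcal Y'$ is, so $y^2$ does not divide $q$. Hence $m\mid n$ or $m\mid n-1$.

Finally, the number of connected components of the geometric generic fibre of $\mathcal Y$ is
$$\operatorname{rank}_RA^G=\#\{0\le j<n: m\mid j\}=\lceil n/m\rceil. \qquad ∎$$

### Proof of B(1)

If $mC$ is a fibre as in the statement, then $M^m$ is trivial, and $N$ has order exactly $m$ by [BHPV, Lemma III.8.3]. So $M$ has order $m$.

For the converse we combine the classical description of a multiple fibre as a cyclic quotient with an equivariant use of the Hilbert scheme, which is used without a group action in [D1].

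Let $\mathcal J$ be the nilradical of $\mathcal O_{C_{n-1}}$. The kernel of $\operatorname{Pic}(C_{n-1})\to\operatorname{Pic}(C)$ is $H^1(1+\mathcal J)$, which the logarithm identifies with the vector space $H^1(\mathcal J)$. This kernel is torsion-free. So if $M$ has order $m$, then $N$ has order $m$ too.

Let $C'\to C$ be the connected cyclic étale cover defined by $N$, with group $G=\mu_m$, and extend it to $Y'\to Y$. Then $N'$ is trivial, and $G$ acts on $H^0(N'^{-1})$ by a faithful character. The bundle $M'$ has finite order, so it is trivial by the previous paragraph. By averaging, $\mathcal I'$ has a global generator $y$ that is an eigenvector. It defines an equivariant morphism
$$Y'\to Z_n=\operatorname{Spec}\mathbb C[y]/(y^n).$$
This morphism is smooth, since locally it is a projection $U'\times Z_n\to Z_n$.

Let $H$ be the pullback to $Y'$ of a sufficiently ample line bundle on $Y$, so that $H|_{C'}$ is very ample and nonspecial. The map $H^0(Y',H)\to E=H^0(C',H)$ is surjective. An equivariant splitting of it gives an equivariant embedding $Y'\subset\mathbb P(E)\times Z_n$. The classifying map and the function $y$ then give an equivariant closed immersion
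$$Z_n\hookrightarrow\operatorname{Hilb}(\mathbb P(E))\times\mathbb A^1.$$

The target is smooth at the image point $o$, by (H3). The ideal of $Z_n$ maps onto a $G$-stable hyperplane of the cotangent space at $o$. Lift an eigenbasis of this hyperplane to eigenvectors in the ideal. Near $o$, they cut out a $G$-stable smooth curve $T'$ containing $Z_n$.

Let $\mathcal D\to T'$ be the induced family. Then $Y'=nC'\subset\mathcal D$, compatibly with $G$. The group $G$ acts freely on $C'$. By properness, after shrinking $T'$ equivariantly, the family is smooth with connected fibres and $G$ acts freely on $\mathcal D$.

So $\mathcal D/G$ is a smooth surface, fibred over $T'/G$. Since $G$ acts faithfully on the tangent line at $o$, the map $T'\to T'/G$ has ramification index $m$ there. The special fibre of $\mathcal D/G$ is therefore $mC$, and $nC=Y'/G=Y$. Compactifying and resolving away from this fibre gives the required projective surface. ∎

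## 5. Proof of Theorem C

**Lemma 5.1.** *Suppose a formal deformation of $Y$ over $R$ contains $n$ distinct flat deformations of $C$. Then $Y$ has a maximal reducible deformation.*

*Proof.* Algebraize the deformation and the $n$ subschemes. The geometric generic fibre is Cohen–Macaulay of degree $n\deg C$, and it contains $n$ distinct smooth connected curves of degree $\deg C$. It is therefore their reduced union. By transitivity, it suffices to show that a reduced locally planar curve $X$ with smooth components $X_1,\dots,X_n$ is a limit of nodal curves with $n$ smooth components.

Near a singular point, write $X=\{f_1\cdots f_k=0\}$ in a smooth surface on which no $df_i$ vanishes. For general constants $\gamma_i$, the general member of the family
$$\prod_i(f_i-t\gamma_i)=0$$
is nodal. Indeed, a general pair of values is a regular value of $(f_i,f_j)$, and a general triple is not a value of $(f_i,f_j,f_l)$.

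By (H3), there is a deformation $\mathcal X$ of $X$ over $R$ inducing these deformations on the completed local rings at all singular points. Its generic fibre is nodal. Normalization commutes with completion, so the normalization of $\mathcal X$ is smooth over $R$ with special fibre $\coprod X_i$. It thus has $n$ connected components. Each maps to $\mathcal X$ by a closed immersion, since this is true on the special fibre. So the geometric generic fibre has $n$ smooth components. ∎

**Lemma 5.2.** *Suppose that, for some lift $\theta$, the curve $C$ has a nonconstant embedded deformation over $R$ in the formal surface $\mathfrak S$. Then $Y$ has a maximal reducible deformation.*

*Proof.* Pull the deformation back by $t\mapsto t^i$ for $i=1,\dots,n$. These $n$ relative divisors are distinct, since they first differ from the constant family at different orders. Their sum is a formal deformation of $nC=Y$, and Lemma 5.1 applies. ∎

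### Necessity in C(2)

Take a maximal reducible deformation of $Y$. After a finite base change and shrinking, its total space has $n$ irreducible components. By Lemma 2.1, their special fibres are curves $C_{k_i}$ with $\sum k_i=n$. So every $k_i$ equals $1$.

Pull the family back to $\mathcal Y\to\operatorname{Spec}R$, and let $A$ be the completed local ring of $\operatorname{Hilb}(\mathcal Y/R)$ at $[C]$. The ring $A/tA$ has length $\ell(Y)$, so $A$ is generated by $\ell(Y)$ elements as an $R$-module. The $n$ components give $n$ distinct $R$-algebra homomorphisms $A\to R$. Hence
$$n\le\dim_{\mathbb C((t))}A[t^{-1}]\le\ell(Y).$$

### Proof of C(1)

The tangent space of $\operatorname{Hilb}(Y)$ at $[C]$ is $\operatorname{Hom}(\mathcal I,\mathcal O_C)=H^0(N)$. If $d<g$, choose $N$ of degree $d$ without sections. Then $\ell(Y)=1$, and $Y$ has no maximal reducible deformation.

Now let $d\ge g$, and fix any lift $\theta$. An embedded deformation of $C$ in $\mathfrak S$ over an Artin local ring with maximal ideal $\mathfrak m$ is a pair of graphs $z=\alpha$ and $w=\beta$. Here $\alpha\in\mathfrak m\otimes\mathcal O(U)$ and $\beta\in\mathfrak m\otimes\mathcal O(V)$ must satisfy
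$$\theta(w-\beta)\big|_{z=\alpha}=0.$$
The linear part of this equation is $(\alpha,\beta)\mapsto u_0\alpha-\beta$, where $u_0$ is the constant term of $u$. This is the Čech differential of $N$, with kernel $H^0(N)$ and cokernel $H^1(N)$.

Choose complements to its kernel and image, and solve degree by degree. As for a curve on an algebraic surface, the problem reduces to $h^1(N)$ formal equations without constant term in $h^0(N)$ unknowns. The resulting complete local ring has dimension at least $d+1-g\ge1$. It therefore has a nonconstant local homomorphism to $R$, and Lemma 5.2 applies. ∎

### Sufficiency in C(2)

Assume $\ell(Y)\ge n$.

*Case 1: $h^0(N)\le1$ or $n=2$.* In either case there is a closed immersion $\operatorname{Spec}\mathbb C[t]/(t^n)\to\operatorname{Hilb}(Y)$ at $[C]$. Its tangent vector is a nonzero section of $N$. Choose the charts so that this section has no zero on $W$.

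The corresponding family is given by graphs $z=\alpha(t)$ and $w=\beta(t)$ modulo $t^n$. Lift them to series $\alpha\in t\,\mathcal O(U)[[t]]$ and $\beta\in t\,\mathcal O(V)[[t]]$. Their linear coefficients are units on $W$, so they have compositional inverses
$$s_U\in\mathcal O(W)[[z]],\qquad s_V\in\mathcal O(W)[[w]].$$
Over $W$, the graphs have equations $s_U=t$ and $s_V=t$. Their agreement modulo $t^n$ says that
$$\theta(s_V)\equiv s_U\pmod{z^n}.$$

Since $\mathcal O(W)[[w]]=\mathcal O(W)[[s_V]]$, we may redefine $\theta$ by keeping its restriction to $\mathcal O(W)$ and setting $\theta(s_V)=s_U$. This does not change $\theta$ modulo $z^n$. In the new formal surface the two graphs agree to all orders, and Lemma 5.2 applies.

*Case 2: $n=3$ and $h^0(N)\ge2$.* Take independent sections $\sigma_1,\sigma_2$ of $N$. Choose the charts so that $\sigma_1$ has no zero on $W$ and $\sigma_2/\sigma_1:W\to\mathbb A^1$ is étale. Let $a_i\in\mathcal O(U)$ and $b_i\in\mathcal O(V)$ represent $\sigma_i$.

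Extend $\theta$ by $\theta(t)=t$. It carries the graph $w=tb_i$ to a graph $z=tc_i$, where $c_i\in\mathcal O(W)[[t]]$ and $c_i\equiv a_i\pmod t$. Since $a_2/a_1$ is étale, there is a continuous $R$-automorphism $\psi$ of $\mathcal O(W)[[t]]$, equal to the identity modulo $t$, with
$$\psi(c_2/c_1)=a_2/a_1.$$
Put $\lambda=\psi(c_1)/a_1$, so that $\lambda\equiv1\pmod t$, and extend $\psi$ by $\psi(z)=\lambda z$. Then
$$\psi(z-tc_i)=\lambda(z-ta_i)\qquad(i=1,2).$$

So $\psi\theta$ lifts $\theta$ and glues the divisors
$$z(z-ta_1)(z-ta_2)=0\qquad\text{and}\qquad w(w-tb_1)(w-tb_2)=0$$
factor by factor. This is a formal deformation of $Y$ containing three distinct flat deformations of $C$, and Lemma 5.1 applies. ∎

## References

[BF] C. Bănică, O. Forster, *Multiplicity structures on space curves*, Contemp. Math. 58 (1986), 47–64.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

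[DM] A. Deopurkar, J. Mukherjee, *Syzygies of canonical ribbons on higher genus curves*, arXiv:2412.05500.

[D0] J.-M. Drézet, *Paramétrisation des courbes multiples primitives*, arXiv:math/0605726.

[D1] J.-M. Drézet, *Courbes multiples primitives et déformations de courbes lisses*, arXiv:1104.4868.

[D2] J.-M. Drézet, *Fragmented deformations of primitive multiple curves*, arXiv:1210.3920.

[D3] J.-M. Drézet, *Reducible deformations and smoothing of primitive multiple curves*, arXiv:1409.4175.

[F] L.-Y. Fong, *Rational ribbons and deformation of hyperelliptic curves*, J. Algebraic Geom. 2 (1993), 295–307.

[GGP] F. J. Gallego, M. González, B. P. Purnaprajna, *Deformation of finite morphisms and smoothing of ropes*, arXiv:math/0502467.

[G] M. González, *Smoothing of ribbons over curves*, J. reine angew. Math. 591 (2006), 201–235.

[H] R. Hartshorne, *Deformation Theory*, Graduate Texts in Mathematics 257, Springer, 2010.

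[K] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[M] D. Mumford, *Lectures on Curves on an Algebraic Surface*, Princeton University Press, 1966.
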